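\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Maximum volume polytopes with at most sixteen vertices]{The maximum volume polytopes with at most sixteen vertices inscribed in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polytope of largest volume with $N$ vertices on the unit sphere $\Sp$ for $N=11,13,14,15,16$, and we prove that it is unique up to an orthogonal transformation. Together with earlier work, this solves the problem for every $N\leq16$. The last three maximizers are inscribed realizations of the Frank--Kasper polyhedra. We start from the combinatorial reductions of Wimmer and Hoehner. The new ingredient is a tangent plane inequality with one multiplier for each edge, which is sharp in all five cases and needs no symmetry assumption.
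\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\mathcal P_N$ for the set of convex hulls of at most $N$ points of the unit sphere $\Sp\subset\R^3$. We consider the classical problem of finding
\begin{equation}\label{eq:problem}
\max\{\vol(P):P\in\mathcal P_N\}
\end{equation}
and the polytopes that attain it.

The cases $N=4,6,12$ follow from an inequality of L.~Fejes T\'oth \cite{Toth}, and Berman and Hanes \cite{BH} completed the range $N\leq8$. Building on Wimmer's dissertation \cite{Wimmer}, Hoehner and Ledford \cite{HL} solved the case $N=9$, and Hoehner \cite{H} solved $N=10$ and $N=32$.

For the five remaining values $N\leq16$, the known results are combinatorial. Wimmer found the type of the maximizer for $N=14$. Hoehner found it for $N=11,13,15$ and reduced $N=16$ to two types. The geometric optimization in all five cases, and the choice between the two sixteen-vertex types, are left open in \cite{H}. Numerical candidates appear in \cite{HSS,Mutoh,Wimmer}. The analogous problem for ideal hyperbolic polyhedra was recently solved for $8\leq N\leq12$ by Abrosimov and Ogarko \cite{AO}. As they point out, the Euclidean problem has the additional difficulty that neighboring faces must agree on the length of their common edge.

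We settle all five cases. Let $Q_N$ be the convex hull of the following unit vectors. All parameters are positive, and those not listed are determined by the unit length condition.

\begin{itemize}
\item[$Q_{11}$:] $(1,0,0)$, $(a_1,\pm a_2,0)$, $(-b_1,\pm b_2,0)$, $(-c_1,0,\pm c_3)$, $(d_1,\pm d_2,\pm d_3)$, where
\begin{gather*}
a_1\approx0.4896138,\quad b_1\approx0.5205567,\quad c_3\approx0.5950272,\\
d_1\approx0.2039059,\quad d_2\approx0.4959592.
\end{gather*}
\item[$Q_{13}$:] $(0,0,1)$, $(\pm b_1,0,b_3)$, $(0,\pm c_2,c_3)$, $(\pm d_1,\pm d_2,-d_3)$, $(0,\pm e_2,-e_3)$, $(\pm f_1,0,-f_3)$, where
\begin{gather*}
b_3\approx0.6776924,\quad c_3\approx0.5180502,\quad d_2\approx0.5395268,\\
d_3\approx0.0942669,\quad e_3\approx0.5366711,\quad f_1\approx0.4935140.
\end{gather*}
\item[$Q_{14}$:] $(0,0,\pm1)$ and $\bigl(\sqrt{1-h^2}\cos\frac{j\pi}6,\sqrt{1-h^2}\sin\frac{j\pi}6,(-1)^jh\bigr)$ for $0\leq j\leq11$, where
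\[
h=\frac{\sqrt6+\sqrt2-1}{3+2\sqrt3}\approx0.4430164.
\]
\item[$Q_{15}$:] $(1,0,0)$, $(b_1,0,\pm b_3)$, $(c_0/2,\sqrt3c_0/2,\pm c_3)$ and their rotations by $\pm2\pi/3$ about the third axis, where $b_1\approx0.5415478$ and $c_3\approx0.4095546$.
\item[$Q_{16}$:] the images of $(1,1,-1)/\sqrt3$ and $(b_1,b_2,b_2)$ under permutations of the coordinates and even numbers of sign changes, where $b_2\approx0.2907086$.
\end{itemize}

In each case the exact parameters are those of the critical point of the volume, within the displayed family, that lies within $10^{-6}$ of these decimals; see Lemma~\ref{lem:existence}.

\begin{theorem}\label{mainThm}
Let $N\in\{11,13,14,15,16\}$ and $P\in\mathcal P_N$. Then $\vol(P)\leq\vol(Q_N)$, and equality holds if and only if $P$ is the image of $Q_N$ under an orthogonal transformation. The maximizers have the following data.
\[
\begin{array}{c|c|c|c}
N&\text{Degree sequence}&\text{Symmetry}&\vol(Q_N)\\\hline
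11&(6,5^8,4^2)&C_{2v}&2.3546344\ldots\\
13&(6^2,5^{10},4)&C_{2v}&2.6128341\ldots\\
14&(6^2,5^{12})&D_{6d}&2.7209778\ldots\\
15&(6^3,5^{12})&D_{3h}&2.8043793\ldots\\
16&(6^4,5^{12})&T_d&2.8864553\ldots
\end{array}
\]
\end{theorem}

Thus \eqref{eq:problem} is now solved for all $N\leq16$, and the values tabulated by Hardin, Sloane and Smith \cite{HSS} are optimal in this range. The polytope $Q_{14}$ is Wimmer's symmetric gyroelongated hexagonal bipyramid. Our proof uses the computer-assisted combinatorial reductions of \cite{H}. Beyond these, it requires only the evaluation of elementary expressions at stated points.

\subsection{Overview of the methods}

Hoehner's tangent plane method bounds each facial cone volume by an affine function of the three spherical angles, and then uses the angle sum at each vertex. It does not record that adjacent triangles share a side, and for this reason it is not sharp for $N=14$ \cite[Remark 6.1]{H}.

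We add to each cone volume a linear combination of the cosines of the three sides. The two triangles along an edge receive opposite coefficients, so the new terms cancel in the sum. Lemma~\ref{lem:multipliers} shows that at any critical configuration the coefficients can be chosen so that the tangent planes have a common slope at each vertex. The modified function need not be concave. Lemma~\ref{lem:support} gives two inequalities under which its tangent plane still supports it on a large set of triangles, and Lemma~\ref{lem:apriori} places every facet of a maximizer in that set.

Section~\ref{sec:configs} verifies these inequalities for the five configurations. Sections~\ref{sec:small} and~\ref{sec:16} complete the proof of Theorem~\ref{mainThm}. The appendix bounds the effect of rounding the parameters.

\section{Background and notation}

A \emph{triangle} $T$ is a spherical triangle with vertices $v_1,v_2,v_3\in\Sp$, ordered so that $D:=\det(v_1,v_2,v_3)>0$. Its angle at $v_j$ is $\alpha_j$, and $x_j$ is the cosine of the opposite side. If a simplicial inscribed polytope $P$ contains the origin $o$ in its interior, we identify its facets with their radial projections. Then $6\vol(P)=\sum_FD(F)$. A facet has \emph{pattern} $(ijk)$ if its vertices have degrees $i,j,k$.

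As in \cite{H}, let $t_0$ be half the area of $T$, and put $t_j=\alpha_j-t_0$. Throughout, $i$ ranges over $\{0,1,2,3\}$ and $j$ over $\{1,2,3\}$. The numbers $t_i$ are positive and their sum is $\pi$. Put $\epsilon_{ij}=1$ if $i\in\{0,j\}$, and $\epsilon_{ij}=-1$ otherwise. Then
\begin{equation}\label{eq:cot}
\cot t_i=\frac{1+\sum_j\epsilon_{ij}x_j}{D},\qquad
S:=\sum_i\cot t_i=\frac4D,\qquad
x_j=\frac1S\sum_i\epsilon_{ij}\cot t_i.
\end{equation}
For $i=0$, the first identity is Euler's formula for the spherical excess. For $i=j$, it is the same formula for the triangle obtained by replacing $v_j$ with $-v_j$, whose area is $2t_j$. The other two identities follow by summation.

We also use the function $\chi(s):=1/s-\cot s$, with $\chi(0)=0$. It is odd and increasing on $(-\pi,\pi)$, and convex on $[0,\pi)$.

We quote three results. The first collects \cite[Theorems 1.2 and 1.3, Sections 3 and 6]{H}. Simpliciality is due to Berman and Hanes, and the case $N=14$ to Wimmer.

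\begin{theorem}\label{thm:types}
The maximum \eqref{eq:problem} is attained. Every maximizer is simplicial, has $N$ vertices, and contains $o$ in its interior. For $N\in\{11,13,14,15,16\}$, it has the degree sequence listed in Theorem~\ref{mainThm}. For $N\leq15$, exactly one triangulation of the sphere has this degree sequence. For $N=16$ there are exactly two, with facial patterns $4(555)+24(556)$ and $8(555)+16(556)+4(566)$.
\end{theorem}

\begin{lemma}[{\cite[Lemmas 3.17 and 3.18]{H}}]\label{lem:concave}
$D$ is a strictly concave function of $(\alpha_1,\alpha_2,\alpha_3)$.
\end{lemma}

The next estimates are due to Fejes T\'oth \cite{Toth} and Wimmer \cite{Wimmer}. Proofs of both are in \cite[Section 3]{H}.

\begin{lemma}\label{lem:star}
A triangle of area $A$ satisfies $D\leq\frac12q(3-q^2)$, where $q=\cot\frac{A+\pi}6$. If the facets around a vertex of degree $m$ of an inscribed simplicial polytope with $o$ in its interior have total area $A$, then the sum of their determinants is at most
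\[
m\sin\frac{2\pi}m-\frac{2m\cos^3(\pi/m)}{\sin(\pi/m)}\tan^2\frac{2\pi-A}{2m}.
\]
Both bounds are concave functions of $A$.
\end{lemma}

\section{Lemmas}

For $\mu\in\R^3$, we regard
\[
\Phi_\mu(T):=D+\mu_1x_1+\mu_2x_2+\mu_3x_3
\]
as a function of the angles of $T$. Given a reference triangle $T^*$, we want to prove
\begin{equation}\label{eq:support}
\Phi_\mu(T)\leq\Phi_\mu(T^*)+\sum_j\lambda_j(\alpha_j-\alpha_j^*),
\qquad\lambda_j:=\frac{\partial\Phi_\mu}{\partial\alpha_j}(T^*).
\end{equation}

\subsection{Multipliers at a critical configuration}

A geodesic triangulation of $\Sp$ is \emph{critical} if $\sum_FD(F)$ is stationary as a function of the vertices. Equivalently, for each vertex $v$ with cyclically ordered neighbors $n_1,\ldots,n_m$, the vector $\sum_ln_l\times n_{l+1}$ is parallel to $v$. This is the condition of \cite{BH}. The following construction resembles the Maxwell--Cremona construction of a reciprocal diagram.

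\begin{lemma}\label{lem:multipliers}
Let $K$ be a critical triangulation. There are vectors $\ell_{vw}=\ell_{wv}\in\R^3$, indexed by the edges and unique up to a common translation, such that
\begin{equation}\label{eq:ell}
\ell_{vw}-\ell_{vz}=v\times(w\times z)=\ip vz\,w-\ip vw\,z
\end{equation}
for every face $vwz$. The number $\lambda_v:=\ip{\ell_{vw}}v$ does not depend on $w$. For a positively oriented face $F=v_1v_2v_3$, define $\mu_F\in\R^3$ by
\begin{equation}\label{eq:mu}
\mu_{F,1}:=-\frac{\ip{\ell_{v_2v_3}}{v_2\times v_3}}{1-x_1^2}
\end{equation}
and its cyclic permutations. Then the two coefficients belonging to each edge have sum zero, and $\partial\Phi_{\mu_F}/\partial\alpha_j=\lambda_{v_j}$ at $F$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ell} prescribes the increments of $\ell$ along the medial graph of $K$. This graph is connected and planar, and its faces correspond to the faces and the vertices of $K$. Around a face of $K$, the increments have sum zero by the Jacobi identity. Around a vertex $v$, their sum is $\pm v\times\sum_ln_l\times n_{l+1}$, which vanishes by criticality. This proves existence and uniqueness. The right-hand side of \eqref{eq:ell} is orthogonal to $v$, so $\lambda_v$ is well defined. Adjacent faces induce opposite orientations on their common edge, so their coefficients are opposite.

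Now move $v_1,v_2,v_3$ smoothly on $\Sp$, and write $\ell_{12}$ for $\ell_{v_1v_2}$, and so on. Let $\omega_{12}$ be the initial angular velocity of the orthonormal frame determined by $v_1$ and the unit tangent at $v_1$ pointing toward $v_2$. Define the other five angular velocities in the same way. The two frames at a vertex differ by a rotation through the angle there. The two frames on a side differ by a rotation through its length, followed by a fixed half-turn. Hence
\[
\dot v_1=\omega_{12}\times v_1,\qquad
\omega_{13}-\omega_{12}=\dot\alpha_1v_1,\qquad
\omega_{21}-\omega_{12}=-\dot x_3\,\frac{v_1\times v_2}{1-x_3^2}.
\]
In particular, $\mu_{F,3}\dot x_3=\ip{\ell_{12}}{\omega_{21}-\omega_{12}}$. Summing cyclically and grouping by vertices gives
\begin{align*}
\sum_j\mu_{F,j}\dot x_j
&=\sum_{\rm cyc}\bigl(\ip{\ell_{13}}{\omega_{13}}-\ip{\ell_{12}}{\omega_{12}}\bigr)
=\sum_{\rm cyc}\bigl(\lambda_{v_1}\dot\alpha_1-\ip{v_1\times(v_2\times v_3)}{\omega_{12}}\bigr)\\
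&=\sum_{\rm cyc}\bigl(\lambda_{v_1}\dot\alpha_1-\ip{v_2\times v_3}{\dot v_1}\bigr)
=\sum_j\lambda_{v_j}\dot\alpha_j-\dot D.\qedhere
\end{align*}
\end{proof}

\subsection{Supporting planes with edge terms}

Fix $T^*$ and $\mu$, and set
\[
q_i:=\cot t_i^*,\qquad r_i:=1+q_i^2,\qquad S_*:=\sum_iq_i,\qquad
u_i:=\Phi_\mu(T^*)-\sum_j\epsilon_{ij}\mu_j.
\]
Assume that all $q_i$ and $u_i$ are positive. Put $k:=\min_ir_i$, and let $(w_i)$ be the smallest positive multiple of $(u_i)$ such that
\[
w_i\geq3/4\quad\text{and}\quad w_ir_i\geq k\qquad\text{for all }i.
\]
Finally, set $p_0:=q_0-0.28$, $p_j:=q_j-\chi(\pi-8/S_*-t_j^*)$, and
\begin{equation}\label{eq:C}
C_-:=\sum_i\frac{(w_ir_i+r_i-2k)^2}{4w_ir_ip_i},\qquad
C_+:=\sum_i\frac{\bigl(\sqrt{9w_ir_i-8k}-\sqrt{(3w_i-2)r_i}\bigr)^2}{4q_i}.
\end{equation}
For a second triangle $T$, write
\[
\rho:=S/S_*,\qquad\delta_i:=t_i-t_i^*,\qquad
B_i:=\cot t_i-q_i+r_i\delta_i,\qquad U_i:=1+(w_i-1)\rho.
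\]

We record an elementary bound. Let $s=\pi-t_1=t_0+t_2+t_3$. Since $\chi$ is superadditive on $[0,\pi)$, we have $S\geq1/t_0+1/t_2+1/t_3-1/s$. Thus, for every $j$,
\begin{equation}\label{eq:Slower}
S\geq\frac8s\quad\text{and}\quad S\geq\frac1{t_0}+\frac3{s-t_0},\qquad\text{where }s=\pi-t_j.
\end{equation}

\begin{lemma}\label{lem:support}
Suppose that all $q_i,u_i,p_i$ are positive, that $C_-<S_*$, and that $C_++\gamma<S_*$ for some $\gamma\geq0$. Let $T$ satisfy $\rho\leq3$ and $t_0\leq0.8$. If $\rho>1$, assume also that
\begin{equation}\label{eq:gamma}
\sum_{i:\,\delta_i>0}U_iB_i\geq-\gamma(\rho-1)^2.
\end{equation}
Then \eqref{eq:support} holds, with equality only if $\alpha_j=\alpha_j^*$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:cot}, $\Phi_\mu(T)-\Phi_\mu(T^*)=(4-\sum_iu_i\cot t_i)/S$. Taking $T=T^*$ shows that $\sum_iu_iq_i=4$. So the difference equals $\sum_iu_i(q_i-\cot t_i)/S$, and its linear part at $T^*$ is $\sum_iu_ir_i\delta_i/S_*$. Therefore \eqref{eq:support} is equivalent to
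\[
E:=\sum_i\bigl[\rho w_i(\cot t_i-q_i)+\rho^2w_ir_i\delta_i\bigr]\geq0.
\]
Put $R_i:=k+(w_ir_i-k)\rho^2$. Since $\sum_i\delta_i=0$ and $\sum_i(\cot t_i-q_i)=(\rho-1)S_*$, we have
\begin{equation}\label{eq:E}
E=(\rho-1)^2S_*+\sum_iH_i,\qquad
H_i:=U_i(\cot t_i-q_i)+R_i\delta_i=U_iB_i+(R_i-U_ir_i)\delta_i.
\end{equation}

For $0\leq\rho\leq3$, both $U_i$ and $R_i$ are positive, and
\begin{equation}\label{eq:sign}
R_i-U_ir_i=(\rho-1)\bigl[(w_ir_i-k)\rho+r_i-k\bigr],
\end{equation}
where the bracket is nonnegative. The function $\varphi_i(\rho):=\sqrt{R_i}-\sqrt{U_ir_i}$ is convex on $[0,3]$ and vanishes at $1$. Hence $\varphi_i(\rho)/(\rho-1)$ is nonnegative and nondecreasing, and
\begin{equation}\label{eq:phi}
\frac{\varphi_i(\rho)^2}{(\rho-1)^2}\leq
\begin{cases}
\varphi_i'(1)^2=(w_ir_i+r_i-2k)^2/(4w_ir_i),&\rho<1,\\
\varphi_i(3)^2/4,&1<\rho\leq3.
\end{cases}
\end{equation}

Next put $\tilde p_i:=q_i-\chi(\delta_i)$ and $y_i:=1+\tilde p_i\delta_i$. The addition formula for the cotangent gives $\cot t_i-q_i=-r_i\delta_i/y_i$. In particular $y_i>0$, because the cotangent is decreasing. If $\tilde p_i>0$, the arithmetic--geometric mean inequality yields
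\begin{equation}\label{eq:H}
H_i=\frac1{\tilde p_i}\Bigl(R_iy_i+\frac{U_ir_i}{y_i}-R_i-U_ir_i\Bigr)\geq-\frac{\varphi_i(\rho)^2}{\tilde p_i}.
\end{equation}

Suppose first that $\rho\leq1$. By \eqref{eq:Slower}, $t_j\leq\pi-8/S_*$. Also $\chi(\delta_0)<\chi(0.8)<0.28$. Thus $\tilde p_i\geq p_i>0$ for all $i$. If $\rho<1$, then \eqref{eq:E}, \eqref{eq:phi} and \eqref{eq:H} give $E\geq(\rho-1)^2(S_*-C_-)>0$. If $\rho=1$, then $E=\sum_iw_ir_i\tilde p_i\delta_i^2/y_i$, which is positive unless every $\delta_i$ vanishes.

Now suppose that $\rho>1$. If $\delta_i\leq0$, then $\tilde p_i\geq q_i$, and we use \eqref{eq:H}. If $\delta_i>0$, then $H_i\geq U_iB_i$ by \eqref{eq:sign}. Together with \eqref{eq:gamma} and \eqref{eq:phi}, this gives $E\geq(\rho-1)^2(S_*-C_+-\gamma)>0$.
\end{proof}

The next lemma will be used to verify \eqref{eq:gamma}.

\begin{lemma}\label{lem:obtuse}
Let $q_i>0$ and $\delta_i>0$.
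\begin{itemize}
\item[(i)] We have $B_i\geq0$ if $t_i\leq\pi/2$, or if $q_i\geq0.45$ and $t_i\leq2.24$, or if $q_i\geq0.86$ and $t_i\leq2.42$.
\item[(ii)] Let $i\geq1$ and $q_i\geq0.245$. If $S_*\leq5.44$ and $\pi-t_i\geq0.725$, then $B_i\geq-0.25(\rho-1)^2$. If $S_*\leq6.364$ and $\pi-t_i\geq0.91$, then $B_i\geq-0.52(\rho-1)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $B(q,t):=\cot t-q+(1+q^2)(t-\arccot q)$ for $t\geq\arccot q$. It is increasing in $q$, since $\partial_qB=2q(t-\arccot q)$. As a function of $t$, it increases from $0$ until $t=\pi-\arccot q$ and then decreases. Part (i) now follows from $B(0.45,2.24)>0.07$ and $B(0.86,2.42)>0.7$.

For (ii), we may assume that $s:=\pi-t_i<\pi/2$. Put $y=1/s$. Then
\[
-B_i\leq-B(0.245,t_i)\leq\beta(y):=\cot s+1.0601s-1.6747.
\]
The function $\beta$ is convex for $y\geq2/\pi$, because
\[
\beta''(y)=2s^3\bigl[1.0601-(1-s\cot s)\csc^2s\bigr]
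\quad\text{and}\quad1-s\cot s\leq\sin^2s.
\]
Moreover,
\[
\beta(2/\pi)<0,\qquad\beta(0.9)<0,\qquad\beta(1.1)<0.068,\qquad\beta(1.38)<0.224.
\]
So $B_i\geq0$ if $y\leq0.9$. For $y>0.9$, we get $-B_i\leq0.467(y-0.9)$ in the first case of (ii), and $-B_i\leq0.34(y-0.9)$ in the second. By \eqref{eq:Slower}, $\rho\geq zy$ with $z=1.47$ and $z=1.257$, respectively. Hence
\[
(\rho-1)^2\geq(zy-1)^2\geq4z(0.9z-1)(y-0.9).
\]
The coefficient $4z(0.9z-1)$ exceeds $1.89$ and $0.66$, respectively, and (ii) follows.
\end{proof}

\subsection{The facets of a volume maximizer}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c|c|c|c|c}
$N$&$L$&$(m,n)$&$\kappa$&$E_0$&$E_m$&$\eta$&$\overline S$&$\sigma$\\\hline
11 (a)&14.1278&$(4,1)$&0.53&0.43358&1.6531&0.1779&16&0.725\\
11 (b)&14.1278&$(4,2)$&0.53&0.43358&1.6531&0.259&11&1.05\\
13&15.6770&$(6,1)$&0.70&0.32211&1.8817&0.167&15&0.91\\
14&16.3258&$(6,1)$&0.78&0.27743&1.6286&0.179&13&1.13\\
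15&16.8262&$(6,2)$&0.84&0.24681&1.4534&0.155&14&1.09\\
16&17.3187&$(6,1)$&0.90&0.21851&1.2903&0.129&16&1.03
\end{tabular}
\medskip
\caption{Exact constants for Lemma~\ref{lem:apriori}. Row 11 (a) applies to facets with a vertex of degree $4$, and row 11 (b) to the other facets.}
\label{tab:apriori}
\end{table}

\begin{lemma}\label{lem:apriori}
Let $P$ be a volume maximizer in $\mathcal P_N$ with $6\vol(P)\geq L$, where $N$ and $L$ are as in Table~\ref{tab:apriori}. Then every facet $F$ of $P$ satisfies
\[
t_0<0.8,\qquad S<\overline S,\qquad\pi-t_j\geq\sigma\quad(j=1,2,3).
\]
\end{lemma}

\begin{proof}
There are $n$ pairwise nonadjacent vertices of degree $m$ that do not belong to $F$. Indeed, in the types of Theorem~\ref{thm:types} with $N\leq15$, the vertices of degree $m$ are pairwise nonadjacent. For $N=16$ there are four of them.

The table lists upper bounds $E_0$ and $E_m$ for the two functions of Lemma~\ref{lem:star} after subtracting $\kappa A$. By concavity, each is checked at a single point. For $E_0$ this point is $q=(1+4\kappa)^{1/4}$. For $E_m$ it is given by
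\[
y+y^3=\frac{\kappa\sin(\pi/m)}{2\cos^3(\pi/m)},\qquad y=\tan\frac{2\pi-A}{2m}.
\]
Apply these bounds to the $n$ stars and to the remaining $2N-5-nm$ facets other than $F$. Since the total area is $4\pi$, we obtain
\begin{equation}\label{eq:local}
D-2\kappa t_0\geq L-4\pi\kappa-nE_m-(2N-5-nm)E_0\geq\eta
\end{equation}
for $F$. As $D\leq1$, this gives $t_0<0.8$.

By Lemma~\ref{lem:concave} and symmetry, and then by convexity of the cotangent,
\[
S\geq\cot t_0+3\cot\frac{\pi-t_0}3\geq\cot t_0+\sqrt3+\frac43t_0\geq\frac1{t_0}+\sqrt3.
\]
Thus $St_0\geq1+\sqrt3/S$, and \eqref{eq:local} yields $4=SD\geq2\kappa(1+\sqrt3/S)+\eta S$. The right-hand side exceeds $4$ at $S=\overline S$ and increases afterwards. Hence $S<\overline S$.

Finally, let $s=\pi-t_j$ and $\theta=(\sqrt{3+3\kappa}-1)/2$. By \eqref{eq:Slower} and the Cauchy--Schwarz inequality,
\[
D=\frac4S\leq4\theta^2t_0+\frac43(1-\theta)^2(s-t_0)=2\kappa t_0+\bigl(\sqrt3-\sqrt{1+\kappa}\bigr)^2s.
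\]
Comparison with \eqref{eq:local} gives $s\geq\eta/(\sqrt3-\sqrt{1+\kappa})^2\geq\sigma$.
\end{proof}

\section{The five configurations}\label{sec:configs}

\subsection{Triangulations and critical points}

Each family in the introduction is invariant under the group named in Theorem~\ref{mainThm}. Let $K_N$ consist of the images under that group of the triangles listed below, and put $V:=\frac16\sum_{F\in K_N}D(F)$. A letter $a,b,\ldots$ denotes the vertex whose coordinates carry that letter, with each $\pm$ read as $+$.

For $N=11$, let $e=(1,0,0)$, $c'=(-c_1,0,-c_3)$ and $d'=(d_1,-d_2,d_3)$. The triangles are $aed$, $abd$, $edd'$, $cdd'$, $bcd$, $bcc'$, and
\[
\tfrac32V=G:=d_3(a_1b_2+a_2+a_2b_1)+d_2d_3(1+c_1)+c_3d_2(b_1+d_1)+b_2(c_1c_3+c_1d_3+c_3d_1).
\]

For $N=13$, let $a=(0,0,1)$, $d'=(d_1,-d_2,-d_3)$ and $f'=(-f_1,0,-f_3)$. The triangles are $abc$, $bcd$, $bdd'$, $cde$, $def$, $fdd'$, $eff'$, and
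\begin{align*}
\tfrac32V=G:={}&b_1c_2(1+d_3)+b_1d_2(c_3+d_3)+b_3d_1(c_2+d_2)+d_1(c_2e_3+c_3e_2)\\
&+(d_1f_3-d_3f_1)(d_2+e_2)+f_1(d_2e_3+e_2f_3).
\end{align*}

For $N=14$, let $a=(0,0,1)$, and let $b,b'',b'$ be the points with $j=0,1,2$. The triangles are $abb'$ and $b''bb'$, and $V=(1-h^2)\bigl(\sqrt3+(2+\sqrt3)h\bigr)$.

For $N=15$, let $a=(1,0,0)$, let $b',b''$ be the rotations of $b$ by $2\pi/3$ and $4\pi/3$, and let $c'$ be the reflection of $c$ in the equator. The triangles are $abc$, $acc'$, $cbb'$, $bb'b''$, and
\[
V/\sqrt3=G:=\tfrac12b_1^2(b_3-c_3)+c_0(b_3+b_1b_3+c_3).
\]

For $N=16$, let $a=(1,1,-1)/\sqrt3$, $b'=(b_2,b_1,b_2)$, $b''=(b_2,b_2,b_1)$ and $\bar b=(b_1,-b_2,-b_2)$. The triangles are $bb'b''$, $abb'$, $ab\bar b$, and
\[
\tfrac32V=(b_1+2b_2)(b_1-b_2)^2+\sqrt3\,(b_1^2+6b_1b_2-3b_2^2).
\]

\begin{lemma}\label{lem:existence}
In each family, $V$ has a locally unique critical point whose vertices lie within $10^{-6}$ of those given by the decimal parameters. At this point, $K_N$ is a critical triangulation of $\Sp$ with the degree sequence listed in Theorem~\ref{mainThm}. The critical value $V_N$ has the decimal expansion listed there.
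\end{lemma}

\begin{proof}
For $N=14$, the stated $h$ is the positive zero of $V'$. For $N=16$, the critical point equation on the curve $b_1^2+2b_2^2=1$ is
\[
3b_2^2(b_1+b_2)-6b_1^2b_2+\sqrt3\,(3b_1^2-5b_1b_2-6b_2^2)=0.
\]
Its left-hand side is decreasing and changes sign on $0.2907086\leq b_2\leq0.2907087$.

In the other cases we use angular coordinates, writing each of the following pairs as a cosine and a sine:
\begin{align*}
N=11:&\quad(a_1,a_2),\ (b_1,b_2),\ (c_1,c_3);\\
N=13:&\quad(b_1,b_3),\ (c_2,c_3),\ (e_2,e_3),\ (f_1,f_3);\\
N=15:&\quad(b_3,b_1),\ (c_0,c_3).
\end{align*}
For $N=11$ and $N=13$, two further angles $\phi,\psi$ are defined by setting $(d_1,d_2,d_3)$ equal to $(\sin\phi,\cos\phi\sin\psi,\cos\phi\cos\psi)$ and $(\cos\phi\cos\psi,\cos\phi\sin\psi,\sin\phi)$, respectively.

Substituting the decimal parameters gives $\|\nabla G\|<5\cdot10^{-7}$ in each case. The negative Hessians, rounded to two places, are
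\[
\left(\begin{smallmatrix}
1.47&.74&0&0&0\\
.74&1.98&.36&-.37&.39\\
0&.36&2.87&-1.19&-.47\\
0&-.37&-1.19&3.99&-.32\\
0&.39&-.47&-.32&5.29
\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}
1.72&.25&0&0&1.03&.39\\
.25&2.13&.75&0&.42&-.48\\
0&.75&1.83&.39&-.24&-.36\\
0&0&.39&2.53&-1.14&.34\\
1.03&.42&-.24&-1.14&3.65&-.14\\
.39&-.48&-.36&.34&-.14&5.00
\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}2.87&.36\\.36&2.62\end{smallmatrix}\right).
\]
Gaussian elimination shows that each remains positive definite after subtracting $0.7I$.

The function $G$ is a sum of at most $14$ monomials of degree at most $3$, with coefficients of modulus at most $1$. So its third derivatives in unit directions are at most $14(3\sqrt2)^3<1100$. Therefore the Hessian is at most $-0.6I$ on the ball of radius $10^{-6}$ about the decimal point. The outward derivative of $G$ is then negative on the boundary of this ball, and the ball contains exactly one critical point.

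At a symmetric configuration, the gradient of $\sum_FD(F)$ on $(\Sp)^N$ is invariant under the group, and so it is tangent to the symmetric family. Hence it vanishes at our critical point.

With a coherent orientation of $K_N$, all determinants are positive. Radial projection is therefore a branched covering of $\Sp$. There are at most $28$ triangles, and each has $\cot t_0>2.28$, so their total area is less than $8\pi$. Thus the covering has degree one. The degree sequences and the values $V_N$ are read off from the descriptions above.
\end{proof}

The facial cones of $K_N$ lie in $Q_N$ and have disjoint interiors. Hence $6\vol(Q_N)\geq6V_N>L$, and Lemma~\ref{lem:apriori} applies to every maximizer.

\subsection{The multipliers}

Averaging a solution of \eqref{eq:ell} over the symmetry group gives an equivariant solution. For such a solution, each $\ell_{vw}$ is fixed by the stabilizer of the edge $vw$. Imposing this condition on the edges in the middle column below, and using \eqref{eq:ell}, gives the last column.
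\[
\begin{array}{c|l|l}
N&\text{Edges}&\text{Initial value}\\\hline
11&ea,\ dd'&\ell_{ed}=(\Lambda,\ d_1d_2,\ a_1d_3)\\
13&ab,\ ac&\ell_{bc}=(b_1c_3,\ b_3c_2,\ \Lambda)\\
14&ab,\ bb',\ bb''&\ell_{bb'}=h(b+b')+h\bigl(\ip b{b'}+\ip b{b''}-2h\bigr)a\\
15&ab,\ cc'&\ell_{ac}=\bigl(b_1c_0/2+c_0^2-c_3^2,\ \sqrt3b_1c_0/2,\ c_0c_3/2\bigr)\\
16&b\bar b,\ bb'&\ell_{b\bar b}=\ip ab\,(b+\bar b)
\end{array}
\]
The constant $\Lambda$ is free, since the group $C_{2v}$ fixes an axis. We take $\Lambda=0.565$ for $N=11$ and $\Lambda=0.65$ for $N=13$.

Every orbit of edges is reached from the initial edge by at most three applications of \eqref{eq:ell}, and \eqref{eq:mu} then gives $\mu_F$. For $N=16$ we find $\ell_{ab}=\ip ab\,b+\ip b{\bar b}\,a$, so $\mu_F=0$ on the face $ab\bar b$. All other faces appear in Table~\ref{tab:faces}. In every row, $u_i>0.46$ and $p_i>0.05$ for all $i$.

\begin{table}[ht]
\centering\footnotesize
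\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|cccc|rrr|ccc}
$N$&Face&$q_0$&$q_1$&$q_2$&$q_3$&$\mu_1$&$\mu_2$&$\mu_3$&$S_*$&$C_-$&$C_+$\\\hline
11&$aed\ \dagger$&3.024&.247&1.140&1.024&$.1248$&$-.0128$&$0$&5.435&5.09&5.10\\
&$abd\ \dagger$&3.178&.401&.986&.870&$.2158$&$.0128$&$0$&5.435&4.87&5.10\\
&$edd'$&2.288&1.314&.588&.588&$.0484$&$-.1248$&$-.1248$&4.778&2.80&3.30\\
&$cdd'$&2.754&1.048&.620&.620&$-.0484$&$.0068$&$.0068$&5.043&2.91&3.07\\
&$bcd$&2.480&.721&.670&.912&$-.0068$&$-.2158$&$.0936$&4.782&2.70&3.20\\
&$bcc'$&2.607&.557&.867&.867&$0$&$-.0936$&$-.0936$&4.898&3.46&3.99\\\hline
13&$abc\ \dagger$&4.049&.247&.778&1.286&$.0374$&$0$&$0$&6.360&5.85&5.59\\
&$bcd$&3.088&.680&1.050&.516&$-.0503$&$-.1064$&$-.0374$&5.335&3.95&4.25\\
&$bdd'$&3.671&.459&.848&.848&$-.0979$&$.1064$&$.1064$&5.826&3.90&4.30\\
&$cde$&3.150&.866&.700&.618&$-.1696$&$0$&$.0503$&5.335&4.17&4.73\\
&$def$&3.438&.649&.728&.758&$-.0740$&$.0319$&$.1696$&5.574&3.61&3.94\\
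&$fdd'$&3.276&.582&.792&.792&$.0979$&$-.0319$&$-.0319$&5.442&3.87&4.22\\
&$eff'$&3.377&.800&.672&.672&$0$&$.0740$&$.0740$&5.522&3.18&3.40\\\hline
14&$abb'$&3.569&1.023&.577&.577&$-.1017$&$0$&$0$&5.747&4.25&4.41\\
&$b''bb'$&3.910&.901&.605&.605&$.1017$&$0$&$0$&6.020&3.81&4.07\\\hline
15&$abc$&3.898&.894&.487&.744&$-.0978$&$.0349$&$0$&6.022&5.00&5.20\\
&$acc'$&3.982&1.162&.518&.518&$0$&$-.0349$&$-.0349$&6.181&4.52&4.48\\
&$cbb'$&4.457&.613&.715&.715&$-.0384$&$.0978$&$.0978$&6.500&4.45&4.82\\
&$bb'b''$&4.184&.687&.687&.687&$.0384$&$.0384$&$.0384$&6.245&3.99&4.13\\\hline
16&$bb'b''$&4.941&.670&.670&.670&$.0487$&$.0487$&$.0487$&6.950&4.87&5.20\\
&$abb'$&4.171&.879&.603&.603&$-.0487$&$0$&$0$&6.256&4.43&4.46\\
&$T_1$&4.429&.782&.633&.633&$.0450$&$0$&$0$&6.478&4.31&4.29\\
&$T_2$&4.203&.869&.606&.606&$-.0450$&$0$&$0$&6.283&4.43&4.46
\end{tabular}
\medskip
\caption{Reference triangles, evaluated at the decimal parameters to within one unit in the last place. The index $j$ refers to the $j$th listed vertex and its opposite side. The triangles $T_1,T_2$ are defined in Section~\ref{sec:16}.}
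\label{tab:faces}
\end{table}

We illustrate the calculation with the first row. Here
\[
(x_1,x_2,x_3)\approx(0.20391,0.53228,0.48961),\qquad D\approx0.73597,
\]
and $\ell_{ed}\approx(0.565,0.10113,0.41327)$. Equation \eqref{eq:ell} gives $\ell_{ad}\approx(0.13255,0.27892,0.41327)$, and \eqref{eq:mu} gives the listed $\mu$. It follows that $k=r_1\approx1.0612$ and
\[
u\approx(0.6426,0.6170,0.8922,0.8666),\qquad w\approx(1.0414,1,1.4459,1.4045).
\]
The sums in \eqref{eq:C} are $C_-\approx2.980+0+1.149+0.964$ and $C_+\approx2.906+0+1.171+1.018$.

\begin{prop}\label{prop:facial}
Let $P$ be a volume maximizer in $\mathcal P_N$, and let $(T^*,\mu)$ be the exact data of a row of Table~\ref{tab:faces} for this $N$. Let $T$ be a facet of $P$. If $N=11$, assume that $T$ has a vertex of degree $4$ exactly when $T^*$ does. Then \eqref{eq:support} holds, with equality only if $T$ and $T^*$ have the same angles.
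\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:support}. In the unmarked rows take $\gamma=0$. In the rows marked $\dagger$, take $\gamma=0.25$ for $N=11$ and $\gamma=0.52$ for $N=13$. By Appendix~\ref{sec:errors}, passing from the decimal to the exact parameters changes $C_\pm$ by less than $0.07$ and $S_*$ by less than $0.001$. The table therefore gives $C_-<S_*$ and $C_++\gamma<S_*$ in every row. Since $\overline S<3S_*$, Lemma~\ref{lem:apriori} gives $\rho<3$ and $t_0<0.8$.

It remains to check \eqref{eq:gamma}. In an unmarked row, $q_j\geq0.45$ and $t_j\leq\pi-0.91<2.24$ for all $j$. So every term is nonnegative by Lemma~\ref{lem:obtuse}(i). In a marked row, the same lemma covers $i=0,2,3$. For $N=11$ this uses $q_2,q_3\geq0.86$ and $t_j\leq\pi-0.725<2.42$. Finally, in a marked row we have $k=r_1$, and the normalization gives $w_1=1$. Thus $U_1=1$, and Lemma~\ref{lem:obtuse}(ii) bounds the remaining term.
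\end{proof}

\section{Eleven, thirteen, fourteen, and fifteen vertices}\label{sec:small}

\begin{prop}\label{prop:rigid}
Let $N\in\{11,13,14,15,16\}$, and let $P$ be a volume maximizer in $\mathcal P_N$ with the combinatorial type of $K_N$. Then $\vol(P)=V_N$, and $P$ is an orthogonal image of $Q_N$.
\end{prop}

\begin{proof}
Fix an isomorphism, and let $T_F$ be the facet of $P$ corresponding to $F\in K_N$. Write $\alpha_{F,v}$ and $\alpha_{F,v}^*$ for the angles of $T_F$ and $F$ at $v$. By Lemma~\ref{lem:multipliers} and Proposition~\ref{prop:facial},
\[
\Phi_{\mu_F}(T_F)\leq\Phi_{\mu_F}(F)+\sum_{v\in F}\lambda_v(\alpha_{F,v}-\alpha_{F,v}^*).
\]
For the faces of $K_{16}$ with $\mu_F=0$, this inequality and its equality condition follow from Lemma~\ref{lem:concave} instead.

Sum over $F$. On each side, the edge terms cancel in pairs. The angle terms cancel as well, because in both triangulations the angles at a vertex add up to $2\pi$. We obtain $\vol(P)\leq V_N$.

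On the other hand, $\vol(P)\geq\vol(Q_N)\geq V_N$. So equality holds for every face, and $T_F$ has the same angles as $F$. A spherical triangle is determined up to congruence by its angles. Match one pair of faces by an orthogonal transformation. The adjacent faces then coincide too, and by connectedness $P$ and $Q_N$ have the same vertices.
\end{proof}

For $N=11,13,14,15$, every maximizer has the type of $K_N$ by Theorem~\ref{thm:types}. This proves Theorem~\ref{mainThm} in these four cases.

\section{Sixteen vertices}\label{sec:16}

The triangulation $K_{16}$ has facial patterns $4(555)+24(556)$. In view of Proposition~\ref{prop:rigid}, it remains to exclude the other type in Theorem~\ref{thm:types}.

\subsection{Identification of the second type}

Let the Klein four-group $\{1,x,y,z\}$ act freely on sixteen labels, with orbit representatives $a,b,c,d$. Consider the $28$ images of the triples
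\[
abc,\quad acd,\quad add^y,\quad ad^yb^z,\quad ab^za^z,\quad cbc^x,\quad cb^xd.
\]
The links of $a,b,c,d$ are the cycles
\[
(b,c,d,d^y,b^z,a^z),\quad(c,a,a^z,d^x,c^x),\quad(a,b,c^x,b^x,d),\quad(a,c,b^x,a^y,d^y).
\]
So the triples form a connected closed surface of Euler characteristic $16-42+28=2$. Its degree sequence is $(6^4,5^{12})$, and it has faces of pattern $(566)$. It is therefore the second type.

Mark the eight edges in the orbits of $bc$ and $cd$. Each separates a face of pattern $(555)$ from a face of pattern $(556)$. Every $(555)$ face has exactly one marked edge. Eight of the $(556)$ faces have one marked edge, opposite the vertex of degree $6$, and the remaining faces have none.

\subsection{The exclusion}

We use the four isosceles reference triangles in Table~\ref{tab:16}, with $\mu=(\mu_1,0,0)$. Put $\tau:=\tan(\alpha_1/2)=(1-x_1)/D$. For an isosceles triangle,
\[
D=(1-x_2^2)\sin\alpha_1,\qquad x_1=x_2^2+(1-x_2^2)\cos\alpha_1,\qquad\cot\alpha_2=x_2\tau.
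\]
Differentiation gives
\[
\lambda_1=x_1+x_2^2-\mu_1(D+2x_2^2\tau),\qquad
\lambda_2=\lambda_3=x_2(1+x_1)(1-\mu_1\tau).
\]
The last column of the table is an upper bound for the intercept $\Phi_\mu(T^*)-\sum_j\lambda_j\alpha_j^*$.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|c|r|cc|cc|c}
&Faces&Number&$\mu_1$&$x_1$&$x_2=x_3$&$\lambda_1$&$\lambda_2=\lambda_3$&Intercept\\\hline
$T_1$&$(555)$&8&$0.045$&0.60888&0.56301&0.88000&0.88000&$-2.5105$\\
$T_2$&$(655)$, marked&8&$-0.045$&0.61445&0.53062&0.94000&0.88000&$-2.6320$\\
$T_3$&$(655)$, unmarked&8&$0$&0.65844&0.53062&0.94000&0.88000&$-2.6034$\\
$T_4$&$(566)$&4&$0$&0.47246&0.63839&0.88000&0.94000&$-2.6732$
\end{tabular}
\medskip
\caption{Reference triangles for the second sixteen-vertex type. The values of $\mu_1$ and $x_j$ are exact, and the slopes are rounded to five places.}
\label{tab:16}
\end{table}

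Suppose that a maximizer $P\in\mathcal P_{16}$ has the second type. Order the vertices of each facet as in the table, so that a marked edge is opposite the first vertex. Inequality \eqref{eq:support} holds for $T_1,T_2$ by Proposition~\ref{prop:facial}, and for $T_3,T_4$ by Lemma~\ref{lem:concave}.

Since angles are positive, we may raise the slopes to $0.88002$ at vertices of degree $5$ and to $0.94002$ at vertices of degree $6$. When we sum over the facets, the terms on the marked edges cancel. Hence
\begin{align*}
6\vol(P)&\leq-8(2.5105+2.6320+2.6034)-4(2.6732)+2\pi(12\cdot0.88002+4\cdot0.94002)\\
&<17.3173<17.3187<6V_{16}.
\end{align*}
This contradicts the maximality of $P$, and the proof of Theorem~\ref{mainThm} is complete.\qed

\appendix
\section{The effect of rounding the parameters}\label{sec:errors}

Let $\varepsilon=10^{-6}$. By Lemma~\ref{lem:existence}, passing from the decimal to the exact parameters moves each vertex by at most $\varepsilon$. Each $x_j$ then changes by at most $2\varepsilon$. Each $D$, and each increment in \eqref{eq:ell}, changes by at most $3\varepsilon$. The initial values of $\ell$ change by at most $4\varepsilon$, so every $\ell_{vw}$ changes by at most $13\varepsilon$.

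On the faces of the triangulations $K_N$ we have
\[
\|\ell_{vw}\|<1.03,\quad|x_j|<0.68,\quad D>0.57,\quad Dq_i>0.15,\quad u_i>0.46,\quad\sum_j|\mu_j|<0.32.
\]
By \eqref{eq:mu}, each $\mu_j$ changes by at most $22\varepsilon$, and so each $u_i$ changes by at most $115\varepsilon$. Consequently, the relative changes of $q_i$, $r_i$, $k$ and $S_*$ are below $5\cdot10^{-5}$. Those of $w_i$ are below $6\cdot10^{-4}$, and those of $p_i$ are below $10^{-3}$.

Write $C_+=\|X-Y\|^2$ and $C_-=\|Z\|^2$, where
\[
X_i=\sqrt{\frac{9w_ir_i-8k}{4q_i}},\qquad
Y_i=\sqrt{\frac{(3w_i-2)r_i}{4q_i}},\qquad
Z_i=\frac{w_ir_i+r_i-2k}{2\sqrt{w_ir_ip_i}}.
\]
In every row of Table~\ref{tab:faces},
\[
\|X\|<4.9,\qquad\|Y\|<2.5,\qquad\sum_i\frac k{q_i}<7.3,\qquad\frac{w_ir_i}{p_i}<19.
\]
Using $w_ir_i\geq k$ and $w_i\geq3/4$, we find that $X_i$, $Y_i$ and $Z_i$ change by at most
\[
3.6\cdot10^{-4}X_i+1.5\cdot10^{-3}\sqrt{k/q_i},\qquad
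2.8\cdot10^{-3}Y_i,\qquad
9\cdot10^{-4}Z_i+4.5\cdot10^{-4}\sqrt{w_ir_i/p_i},
\]
respectively. Thus $\sqrt{C_+}$ and $\sqrt{C_-}$ change by less than $0.013$. Since $C_\pm<5.9$, each of $C_\pm$ changes by less than $0.07$.

\begin{thebibliography}{9}

\bibitem{AO}
N.~Abrosimov and V.~Ogarko, \emph{Volume maxima and irrational dihedral angles for ideal polyhedra with eight to twelve vertices}, arXiv:2612.24904 (2026).

\bibitem{BH}
J.~D.~Berman and K.~Hanes, \emph{Volumes of polyhedra inscribed in the unit sphere in $E^3$}, Math. Ann. \textbf{188} (1970), 78--84.

\bibitem{Toth}
L.~Fejes T\'oth, \emph{Regular Figures}, Macmillan, New York, 1964.

\bibitem{HSS}
R.~H.~Hardin, N.~J.~A.~Sloane and W.~D.~Smith, \emph{Maximal volume spherical codes} (1994), \url{https://neilsloane.com/maxvolumes/}.

\bibitem{H}
S.~Hoehner, \emph{On maximum volume polytopes inscribed in the sphere}, arXiv:2611.10777 (2026).

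\bibitem{HL}
S.~Hoehner and J.~Ledford, \emph{The maximum volume polytope with nine vertices inscribed in the sphere}, arXiv:2608.04392 (2026).

\bibitem{Mutoh}
N.~Mutoh, \emph{The polyhedra of maximal volume inscribed in the unit sphere and of minimal volume circumscribed about the unit sphere}, in: Discrete and Computational Geometry (JCDCG 2002), Lecture Notes in Comput. Sci. \textbf{2866}, Springer, 2003, 204--214.

\bibitem{Wimmer}
L.~Wimmer, doctoral dissertation, 1998. Results are quoted as presented in \cite{H}.

\end{thebibliography}

\end{document}
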